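\documentclass[10pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bo}{{\bar 1}}
\newcommand{\bt}{{\bar 2}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[B-quadrilateral lattices and Prym varieties]
{B-quadrilateral lattices, Miwa's equation\\ and a characterization of Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Algebro-geometric B-quadrilateral lattices give solutions of Miwa's discrete BKP
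equation in Prym theta functions. We prove the converse. Suppose that the theta
function of an indecomposable principally polarized abelian variety solves this
equation, with steps that are distinct from each other and from their negatives,
and that one step generates a Zariski dense subgroup. Then the variety is the Prym
variety of a possibly nodal curve with an involution having two smooth fixed
points, and the solution is the algebro-geometric one. The criterion involves a
single quadrisecant plane of the Kummer variety. The density hypothesis cannot be
dropped.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A B-quadrilateral lattice \cite{Doliwa} is a map $x:\ZZ^N\to\PP^M$ with planar
elementary quadrilaterals, in which $x$ is also coplanar with $x_{(ij)}$,
$x_{(ik)}$ and $x_{(jk)}$. The subscript $(i)$ is the unit shift of the variable
$m_i$. In a suitable gauge its homogeneous coordinates solve the discrete Moutard
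equations
\begin{equation}\label{eq:Moutard}
\psi_{(ij)}-\psi=f^{ij}(\psi_{(i)}-\psi_{(j)}),\qquad
f^{ij}=\frac{\tau_{(i)}\tau_{(j)}}{\tau\,\tau_{(ij)}},\qquad i<j,
\end{equation}
which are compatible by virtue of Miwa's discrete BKP equation \cite{Miwa}
\begin{equation}\label{eq:Miwa}
\tau\,\tau_{(123)}=\tau_{(12)}\tau_{(3)}-\tau_{(13)}\tau_{(2)}+\tau_{(23)}\tau_{(1)}.
\end{equation}
Doliwa \cite{Doliwa} constructed solutions of the form
\begin{equation}\label{eq:tau}
\tau(m)=\theta\Bigl(z+\sum_i m_iV_i\Bigr)\prod_{i<j}\lambda_{ij}^{m_im_j},
\end{equation}
where $\theta$ is the Prym theta function of a double cover with two branch points
and the $V_i$ lie on the Abel--Prym curve. He suggested that such formulas,
already for the Moutard equation with $N=2$, could single out Prym varieties among
principally polarized abelian varieties (ppavs). We prove that they do, under a
density hypothesis on one of the $V_i$.

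The question is part of the Prym--Schottky problem. Shiota \cite{Shiota} and
Beauville and Debarre \cite{BD} gave criteria based on differential equations of
BKP type, under additional assumptions. Krichever \cite{Kr-Prym} characterized the
Prym varieties of covers with two branch points by a differential Schr\"odinger
equation. Difference equations correspond instead to secants of the Kummer variety.
Prym varieties have many quadrisecant planes, but one arbitrary quadrisecant does
not characterize them \cite{BD}, and Debarre's criterion \cite{Deb-strat} needs a
curve of such planes. The best criterion with finitely many planes is that of
Grushevsky and Krichever \cite{GK} (see also \cite{Kr-ICM}). It requires the
Kummer images of eight points $p_1\pm p_2\pm p_3\pm p_4$ to lie on \emph{two}
different quadrisecants, with the $p_i$ distinct and not of order two. The recent
construction of a curve of quadrisecants in \cite{Aburto} also starts from two
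planes. Equation \eqref{eq:Miwa} supplies only \emph{one} plane. It corresponds to
$p_1=0$, where the two planes of \cite{GK} merge, and is not covered by their
theorem.

Throughout, $X=\CC^g/\Lambda$, with $\Lambda=\ZZ^g+\Pi\ZZ^g$ and $g\geq2$, is an
indecomposable ppav. Its Riemann theta function is $\theta$, and the zero divisor
$\Theta$ of $\theta$ is reduced and irreducible. We write $F_a(z)=F(z+a)$ for any
function $F$. In subscripts the digits $1,2$ stand for $V_1,V_2$ and a bar changes
the sign, so that $\theta_{1\bt}(z)=\theta(z+V_1-V_2)$.

\begin{Th}\label{th:main}
Let $V_1,V_2\in\CC^g$. Assume that the four points $\pm V_1,\pm V_2$ of $X$ are
distinct and that $V_1$ generates a Zariski dense subgroup of $X$. The following
are equivalent.
\begin{enumerate}
\item[(a)] There are $V_3\in\CC^g$, with the six points $\pm V_i$ of $X$ distinct,
and constants $\lambda_{ij}\neq0$, such that \eqref{eq:tau} solves \eqref{eq:Miwa}
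for every $z$.
\item[(b)] For some $\lambda\neq0$ the following function vanishes on $\Theta$:
\begin{equation}\label{eq:C}
C=\theta_{\bo2}\theta_1\theta_{\bt}+\theta_{1\bt}\theta_{\bo}\theta_2
-\lambda^2\bigl(\theta_{12}\theta_{\bo}\theta_{\bt}+\theta_{\bo\bt}\theta_1\theta_2\bigr).
\end{equation}
\item[(c)] The ppav $X$ is the Prym variety of some Prym data, and $V_1,V_2$ lie
on the image of the Abel--Prym map $A$.
\end{enumerate}
In case {\rm(a)} the data can be chosen so that $V_i=A(Q_i)$ for $i=1,2,3$ and
$\lambda_{ij}=c(Q_i,Q_j)$, where $c$ is a kernel in the sense of
Definition~\ref{def:kernel}.
\end{Th}

Prym data (Definition~\ref{def:Prym}) describe the curves used in \cite{Doliwa}
together with those irreducible nodal degenerations that keep the Prym variety
compact. Condition (b) is the criterion for $N=2$. Theorem~\ref{th:main} is a
counterpart for Prym varieties of Debarre's characterization of Jacobians by one
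trisecant under a density hypothesis \cite{Deb-II}.

In Section~\ref{sec:Bloch} we construct a curve of solutions of the Moutard
equation. The passage from one solution to an identity on $\Theta$, and from there
to a formal family, is Krichever's idea \cite{Kr-Prym,Kr-tri}, and \eqref{eq:C} is
the specialization to $p_1=0$ of the cubic identities of \cite{GK}. Building the
family order by order goes back to \cite{ADC}, and arguments along orbits of a
translation appear in \cite{Deb-II,Kr-tri}. The remaining steps differ from
\cite{Kr-Prym,GK} and use no commuting operators. In Section~\ref{sec:kernel} the
potential of the discrete Moutard transformation \cite{NiSchief} yields a kernel
on the curve, and a residue computation shows that the fixed points of the
involution come in pairs. Section~\ref{sec:Prym} identifies $X$, proves the
converse and discusses the density hypothesis. One elementary identity is verified
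in the Appendix.

\section{Bloch solutions of the discrete Moutard equation}\label{sec:Bloch}
We first solve a linear difference equation on $X$. We then compactify the set of
theta-functional solutions of \eqref{eq:Moutard} and show that it contains a curve.

\subsection{A difference equation}
For $p,q\in\ZZ^g$ we have
\[
\theta(z+p+\Pi q)=e^{-\pi i\langle q,\Pi q\rangle-2\pi i\langle q,z\rangle}\theta(z).
\]
Let $\Theta_b$ be the divisor of $\theta_b$, so that $\Theta_a=\Theta_b$ only for
$a-b\in\Lambda$. Let $L_b=\cO(\Theta_b-\Theta)$. Its sections are the functions
with the multipliers $e^{-2\pi i\langle q,b\rangle}$. We use two standard facts
\cite{BL}. If $b\notin\Lambda$, then $H^0(L_b)=H^1(L_b)=0$, so $\theta_b$ spans the
sections of $\cO(\Theta_b)|_\Theta$. Also, $D\mapsto D\theta|_\Theta$ is an
isomorphism from the constant vector fields onto the sections of
$\cO(\Theta)|_\Theta$.

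Call $V$ \emph{dense} if it generates a Zariski dense subgroup of $X$. Call it
\emph{regular} if $\Sigma(V)=\bigcap_{n\in\ZZ}\Theta_{nV}$ is empty or has
codimension at least three in $X$. A dense vector is regular, since then
$\Sigma(V)$ is empty.

\begin{Lem}\label{lem:diff}
Let $V$ be regular and $\kappa\in\CC^*$. Let $F$ be an entire function with the
same factors of automorphy as $\theta\theta_{b+V}$, such that
\begin{equation}\label{eq:res-cond}
\kappa\,\theta_{-V}F+\theta_VF_{-V}=0\quad\text{on }\Theta.
\end{equation}
\begin{enumerate}
\item[(i)] If $b\notin\Lambda$, then
$F=c\,(\kappa\theta\theta_{b+V}-\theta_V\theta_b)$ for a constant $c$.
\item[(ii)] If $b=0$ and $\kappa=1$, then
$F=c\,\theta\theta_V+\theta D\theta_V-\theta_VD\theta$ for a constant $c$ and a
constant vector field $D$.
\end{enumerate}
\end{Lem}
\begin{proof}
By \eqref{eq:res-cond},
\[
r=-F/\theta_V=F_{-V}/(\kappa\theta_{-V})
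\]
is a meromorphic section of $\cO(\Theta_b)|_\Theta$. Call $z$ good if
$z\notin\Theta$, or if $r$ is the restriction of a function holomorphic near $z$.
Near a good point there are holomorphic $\rho,\rho'$ with
$F+\theta_V\rho=\kappa\theta\rho'$. Shifting this equality by $-V$ shows that
$r=\rho'_{-V}$ on $\Theta$ near $z+V$. So $z+V$ is good.

A point that is not good therefore lies in $\bigcap_{n\geq0}\Theta_{-nV}$. This
algebraic set is mapped into itself, hence onto itself, by the translation by
$-V$, so it equals $\Sigma(V)$. It has codimension at least two in the
Cohen--Macaulay variety $\Theta$. Thus $r$ is holomorphic everywhere.

It follows that $r=\rho|_\Theta$, with $\rho=c\theta_b$ in case (i) and
$\rho=D\theta$ in case (ii). The function
$F-(\kappa\theta\rho_V-\theta_V\rho)$ has the same factors of automorphy as $F$.
The two expressions for $r$ show that it vanishes on $\Theta$ and on $\Theta_V$.
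Its quotient by $\theta\theta_V$ is a holomorphic section of $L_b$, which is zero
in case (i) and constant in case (ii).
\end{proof}

\subsection{The spectral variety}
Given $a_1,a_2,a_3\in\CC^g$ and constants $c_{ij}=-c_{ji}$, consider the identity
\begin{equation}\label{eq:M}
c_{12}c_{13}c_{23}\,\theta\theta_{a_1+a_2+a_3}
=c_{12}\theta_{a_1+a_2}\theta_{a_3}+c_{23}\theta_{a_2+a_3}\theta_{a_1}
+c_{31}\theta_{a_3+a_1}\theta_{a_2}.
\end{equation}
Its validity is unaffected by permuting the indices. The function \eqref{eq:tau}
solves \eqref{eq:Miwa} for all $z$ exactly when \eqref{eq:M} holds with $a_i=V_i$
and $c_{ij}=\lambda_{ij}$, $i<j$.

Fix $V_1,V_2\notin\Lambda$ and $\lambda=\lambda_{12}\neq0$, and take $N=2$. Then
$f^{12}$ is the value of $\theta_1\theta_2/(\lambda\theta\theta_{12})$ at
$z+m_1V_1+m_2V_2$. A \emph{Bloch solution} of \eqref{eq:Moutard} is a solution,
for all $z$, of the form
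\[
\psi(m)=u^{m_1}v^{m_2}\,\frac{\theta_a}{\theta}(z+m_1V_1+m_2V_2).
\]
The condition on $(a,u,v)$ is the vanishing, for all $z$, of
\begin{equation}\label{eq:E}
E(z;a,u,v)=\lambda(uv\,\theta\theta_{a+12}-\theta_{12}\theta_a)
-u\,\theta_2\theta_{a+1}+v\,\theta_1\theta_{a+2}.
\end{equation}
This is \eqref{eq:M} for $(V_1,V_2,a)$, with $c_{12}=\lambda$, $c_{31}=u$ and
$c_{32}=v$.

The condition is invariant under the action of $\Lambda$ given by
\[
(a,u,v)\mapsto(a+p+\Pi q,\;e^{2\pi i\langle q,V_1\rangle}u,\;
e^{2\pi i\langle q,V_2\rangle}v).
\]
So $u$ and $v$ are fibre coordinates in $L_{-V_1}$ and $L_{-V_2}$. Allowing
$u,v\in\PP^1$, we obtain a projective scheme $\cS=\cS(V_1,V_2,\lambda)$ inside a
$\PP^1\times\PP^1$-bundle over $X$. Its points with $u,v\in\CC^*$ are called
\emph{finite}. Since $\theta$ is even,
\[
uv\,E(z;-a,u^{-1},v^{-1})=-E(-z-V_1-V_2;a,u,v).
\]
Hence $\sigma(a,u,v)=(-a,u^{-1},v^{-1})$ is an involution of $\cS$.

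\begin{Lem}\label{lem:boundary}
The only point of $\cS$ with $u=0$ is $s_1=(V_1,0,\lambda)$, and the only one with
$v=0$ is $s_2=(V_2,-\lambda,0)$. The function $u$ embeds the germ of $\cS$ at $s_1$
in a line, and $v$ does so at $s_2$. The same holds for $u^{-1}$ at $\sigma s_1$
and $v^{-1}$ at $\sigma s_2$.
\end{Lem}
\begin{proof}
For $v=0$ the equation is $\lambda\theta_{12}\theta_a+u\theta_2\theta_{a+1}=0$,
which excludes $u=0,\infty$. As $\Theta_{12}\neq\Theta_2$, comparison of divisors
gives $\Theta_a=\Theta_2$. So we may take $a=V_2$, and then $u=-\lambda$. The
variation of $E$ at $s_2$ in a direction $(D,\delta u,0)$ is
\begin{equation}\label{eq:variation}
\lambda(\theta_2D\theta_{12}-\theta_{12}D\theta_2)-\delta u\,\theta_2\theta_{12}.
\end{equation}
If it vanishes, then $D\theta_2=0$ on $\Theta_2$, so $D=0$ and $\delta u=0$. Thus
$dv$ is injective on the Zariski tangent space. For $u=0$, exchange $(V_1,u)$ with
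$(V_2,v)$ and change the sign of $\lambda$. The last assertion follows by applying
$\sigma$.
\end{proof}

\subsection{The spectral curve}
The four elementary quadrilaterals around a zero of $\theta$ are linked by the
following identity, proved in the Appendix. For all $a,u,v$,
\begin{equation}\label{eq:four}
\lambda uv\,\theta_{\bo}\theta_{\bt}E-v\,\theta_1\theta_{\bt}E_{\bo}
+u\,\theta_{\bo}\theta_2E_{\bt}-\lambda\,\theta_1\theta_2E_{\bo\bt}
=uv\,\theta_aC\quad\text{on }\Theta.
\end{equation}
In particular, one finite point of $\cS$ with $a\notin\Lambda$ forces $C=0$ on
$\Theta$. Taking the point $(V_3,-\lambda_{13},-\lambda_{23})$ proves
(a)$\Rightarrow$(b), with $\lambda=\lambda_{12}$.

For a map $A$ from a smooth compact curve $\Gamma$ to $X$, let
$A_*:J(\Gamma)\to X$ be the induced homomorphism. Its dual with respect to the
principal polarizations is \cite{BL}
\[
j:X\to J(\Gamma),\qquad j(x)=A^*L_{-x}.
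\]

\begin{Prop}\label{prop:curve}
Let $V_1$ be regular, let $2V_2\notin\Lambda$, and let $C=0$ on $\Theta$. Then
$\cS$ is a smooth curve near $s_2$. Let $\Gamma$ be the normalization of the
component through $s_2$, and $A:\Gamma\to X$ the projection. Then $A$ is not
constant, and $\sigma$ lifts to a nontrivial involution of $\Gamma$ with
$A\sigma=-A$.

If $V_1$ is dense, there are points $Q_1,Q_2\in\Gamma$ over $s_1,s_2$ with
\[
\dv u=Q_1-\sigma Q_1,\qquad \dv v=Q_2-\sigma Q_2,
\]
and $A_*j=2$. In particular, $A(\Gamma)$ generates $X$.
\end{Prop}
\begin{proof}
Suppose that polynomials $a(v)=V_2+O(v)$ and $u(v)=-\lambda+O(v)$ satisfy
\[
E(z;a(v),u(v),v)=v^dF(z)+O(v^{d+1}).
\]
For $d=1$ constants will do. The leading coefficient $F$ has the factors of
automorphy of $\theta_2\theta_{12}$. The coefficient of $v^d$ in \eqref{eq:four}
gives
\[
\theta_{\bo}F_{\bt}+\theta_1F_{\bo\bt}=0\quad\text{on }\Theta.
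\]
Lemma~\ref{lem:diff}(ii), applied to $F_{\bt}$ with $V=V_1$, shows that $F$ has
the form \eqref{eq:variation}. So it can be cancelled by changing the coefficients
of $v^d$ in $a(v)$ and $u(v)$. By induction $\cS$ contains a formal arc with
parameter $v$. By Lemma~\ref{lem:boundary} it is a smooth curve near $s_2$.

On $\Gamma$, the section $v$ of the degree zero bundle $A^*L_{-V_2}$ has exactly
one zero $Q_2$, which is simple. It therefore has a pole, necessarily over
$\sigma s_2$. Only one component of $\cS$ passes through $\sigma s_2$, so our
component is $\sigma$-invariant. The map $A$ takes the distinct values $\pm V_2$.

Now let $V_1$ be dense. Since $j\neq0$, we have $j(V_1)\neq0$. So the section $u$,
which is finite and nonzero at $Q_2$, has a zero. Lemma~\ref{lem:boundary} gives
$\dv u=Q_1-\sigma Q_1$. Consequently
\[
A_*j(V_1)=A(Q_1)-A(\sigma Q_1)=2V_1,
\]
and $A_*j=2$ by density.
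\end{proof}

\section{Superposition of Bloch solutions}\label{sec:kernel}
Here we extend \eqref{eq:M} to general triples of points of the spectral curve,
and use this to study the fixed points of $\sigma$.

\subsection{The kernel}
\begin{Lem}\label{lem:super}
Let $V_1$ be dense and $V_2\neq0,\pm V_1$ in $X$. Let $(a,u,v)$ and $(a',u',v')$
be finite points of $\cS$ with $b=a+a'\notin\Lambda$. There is a constant $c$,
determined by the first equation alone, such that
\begin{align}
u'\theta_a\theta_{a'+1}-u\,\theta_{a'}\theta_{a+1}
&=c\,(uu'\theta\theta_{b+1}-\theta_1\theta_b),\label{eq:S1}\\
v'\theta_a\theta_{a'+2}-v\,\theta_{a'}\theta_{a+2}
&=c\,(vv'\theta\theta_{b+2}-\theta_2\theta_b).\label{eq:S2}
\end{align}
If $a-a'\notin\Lambda$, then $c\neq0$.
\end{Lem}
\begin{proof}
Denote the left hand sides by $W^1,W^2$. Put $G^i=W^i/(\theta\theta_i)$,
$\kappa_1=uu'$ and $\kappa_2=vv'$. For the two Bloch solutions $\psi,\psi'$ let
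$w^i=\psi\psi'_{(i)}-\psi'\psi_{(i)}$. By \eqref{eq:Moutard},
\[
w^1_{(2)}-w^1-w^2_{(1)}+w^2
=(\psi_{(2)}-\psi_{(1)})(\psi'_{(12)}-\psi')
+(\psi'_{(1)}-\psi'_{(2)})(\psi_{(12)}-\psi)=0.
\]
With $T_i$ the shift of $z$ by $V_i$, this reads
\begin{equation}\label{eq:cocycle}
(\kappa_2T_2-1)G^1=(\kappa_1T_1-1)G^2.
\end{equation}
The divisors $\Theta,\Theta_1,\Theta_2,\Theta_{12}$ are distinct. The polar parts
of \eqref{eq:cocycle} along $\Theta$, and along $\Theta_1$ after a shift by $-V_1$,
give
\[
W^1/\theta_1=W^2/\theta_2,\qquad
-W^1_{\bo}/\theta_{\bo}=\kappa_1W^2/\theta_2\qquad\text{on }\Theta.
\]
So $W^1$ satisfies \eqref{eq:res-cond}, and Lemma~\ref{lem:diff}(i) gives
\eqref{eq:S1}. That is, $G^1=(\kappa_1T_1-1)S$ with $S=c\theta_b/\theta$.

By \eqref{eq:cocycle}, $G=G^2-(\kappa_2T_2-1)S$ satisfies $\kappa_1T_1G=G$. Its
polar divisor lies in $\Theta+\Theta_2$ and is invariant under $V_1$, so it is
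empty. Thus $G\in H^0(L_b)=0$, which is \eqref{eq:S2}.

The bracket in \eqref{eq:S1} is not identically zero, because $\Theta$ differs
from $\Theta_1$ and $\Theta_b$. So \eqref{eq:S1} determines $c$. If $c=0$,
comparison of divisors gives $\Theta_a=\Theta_{a'}$.
\end{proof}

Equation \eqref{eq:S1} is \eqref{eq:M} for the triple $(a,a',V_1)$, with
$c_{12}=c$, $c_{13}=u$ and $c_{23}=u'$. Permuting the triple, it says that
\begin{equation}\label{eq:new-S}
(a,u,c)\in\cS(V_1,a',-u').
\end{equation}

From now on a point $P$ of a curve is accompanied by a lift $a\in\CC^g$ of $A(P)$,
and $\sigma P$ by the lift $-a$. Similarly $P',P_i,R$ carry lifts $a',a_i,a_R$.

\begin{Def}\label{def:kernel}
Let $\Gamma$ be a smooth connected compact curve with a nontrivial involution
$\sigma$, and let $A:\Gamma\to X$ satisfy $A\sigma=-A$. A \emph{kernel} is a
meromorphic function $c(P,P')$ of two points and their lifts such that:
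\begin{enumerate}
\item[(K1)] replacing $a$ by $a+p+\Pi q$ multiplies $c$ by
$e^{2\pi i\langle q,a'\rangle}$;
\item[(K2)] $c(P',P)=-c(P,P')$ and $c(\sigma P,P')=c(P,P')^{-1}$;
\item[(K3)] the divisor of $c$ on $\Gamma\times\Gamma$ is $\Delta-\Delta_\sigma$,
where $\Delta$ is the diagonal and $\Delta_\sigma$ the graph of $\sigma$.
\end{enumerate}
\end{Def}

\begin{Prop}\label{prop:kernel}
Assume the hypotheses of Theorem~\ref{th:main} and condition {\rm(b)}. On the
curve of Proposition~\ref{prop:curve}, the constant of Lemma~\ref{lem:super}
defines a kernel. It satisfies $c(\cdot,Q_1)=u$, $c(\cdot,Q_2)=v$ and
\begin{equation}\label{eq:jA}
j(A(P))=[P-\sigma P]\qquad\text{for all }P\in\Gamma.
\end{equation}
For general $P_1,P_2,P_3$, identity \eqref{eq:M} holds with $c_{il}=c(P_i,P_l)$.
\end{Prop}
\begin{proof}
Solving \eqref{eq:S1} for $c$ at a fixed general $z$ shows that $c$ is
meromorphic, skew-symmetric, and satisfies (K1). Letting $P'\to Q_1$ in
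\eqref{eq:S1} and $P'\to Q_2$ in \eqref{eq:S2} gives the values at $Q_1,Q_2$.

Fix a general $P'$. By \eqref{eq:new-S}, $P\mapsto(a,u(P),c(P,P'))$ is a map from
$\Gamma$ to $\cS'=\cS(V_1,a',-u')$. The involution of $\cS'$ and the uniqueness of
$c$ give the second part of (K2). The map is birational onto its image, because
$u$ has exactly one zero and it is simple. By Lemma~\ref{lem:boundary} for $\cS'$,
the section $c(\cdot,P')$ has at most one zero, counted with multiplicity. By
\eqref{eq:S1} it vanishes at $P'$. Hence
\[
\dv c(\cdot,P')=P'-\sigma P'.
\]
This gives \eqref{eq:jA} for general points, and so for all points. It also shows
that any further component of $\dv c$ has the form $\Gamma\times\{P_0\}$. By
skew-symmetry $\{P_0\}\times\Gamma$ would then be a component too, which is
impossible. This proves (K3).

Finally, apply Lemma~\ref{lem:super} to the images of $P_1,P_2$ in
$\cS(V_1,a_3,-u(P_3))$. Equation \eqref{eq:S1} is unchanged, so the constant is
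$c(P_1,P_2)$. Equation \eqref{eq:S2} is then \eqref{eq:M}.
\end{proof}

\subsection{A residue formula}
Let $c$ be any kernel and put $\omega(P)=d_Pc(P,P')|_{P'=P}$. By (K3) this
differential is regular and nonzero away from the fixed points of $\sigma$. Near a
fixed point $R$ choose a coordinate $t$ with $\sigma^*t=-t$. Then
$c=e(t,t')(t-t')/(t+t')$ with $e(0,0)\neq0$. So $\omega$ has a simple pole at $R$,
with residue
\begin{equation}\label{eq:eps}
\varepsilon_R=\tfrac12e(0,0)=\tfrac12\lim_{P\to R}c(P,R)\neq0.
\end{equation}

\begin{Lem}\label{lem:residue}
Let $k\geq0$, let the $2k$ points $P_i,\sigma P_i$ be distinct, and put
$y=a_1+\dots+a_k$. Define
\[
B(P_1,\dots,P_k)=\sum_{R=\sigma R}\varepsilon_R\,\theta_{y+a_R}\theta_{-a_R}
\prod_{i}c(R,P_i).
\]
Then
\begin{equation}\label{eq:residue}
B(P_1,\dots,P_k)=-\sum_{i=1}^k
\frac{\theta_{y-a_i}\theta_{a_i}}{\prod_{l\neq i}c(P_i,P_l)}.
\end{equation}
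In particular $B=0$ for $k=0$, and $B(P_1)=-\theta\theta_{a_1}$.
\end{Lem}
\begin{proof}
Consider
\[
\eta(P)=\theta(z+y+a)\,\theta(z-a)\prod_ic(P,P_i)\;\omega(P).
\]
When $a$ is replaced by $a+p+\Pi q$, the product of the kernels is multiplied by
$e^{2\pi i\langle q,y\rangle}$, and $\omega$ by
$e^{4\pi i\langle q,a\rangle+2\pi i\langle q,\Pi q\rangle}$. The two theta
functions contribute the inverse factors. So $\eta$ is a meromorphic differential
on $\Gamma$, with at most simple poles at the fixed points and at the
$\sigma P_i$.

By (K2), $c(\sigma P,\sigma P')=c(P,P')$, so $\sigma^*\omega=\omega$. The residue
of $c(\cdot,P_i)\omega$ at $\sigma P_i$ therefore equals that of
$\omega/c(\cdot,P_i)$ at $P_i$, which is $1$. Now \eqref{eq:residue} is the residue
theorem for $\eta$.
\end{proof}

\subsection{The fixed points of the involution}
\begin{Prop}\label{prop:pairs}
In the situation of Proposition~\ref{prop:kernel}, some fixed point $R$ has
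$A(R)=0$. For every fixed point $R$ there is a fixed point $R'\neq R$ with
$A(R')=A(R)$.
\end{Prop}
\begin{proof}
Take general points $P_1,\dots,P_k$. For $I\subset\{1,\dots,k\}$ put
$a_I=\sum_{i\in I}a_i$ and
\[
\psi_I(P)=\frac{\theta_{a_I+a}}{\theta_{a_I}}\prod_{i\in I}c(P,P_i).
\]
For distinct $i,l\notin I$, identity \eqref{eq:M} for $(a_i,a_l,a)$, evaluated at
$z+a_I$, is a Moutard equation
\[
\psi_{I\cup\{i,l\}}-\psi_I=f\,(\psi_{I\cup\{i\}}-\psi_{I\cup\{l\}})
\]
whose coefficient $f$ does not depend on $P$. By continuity it holds at the fixed
points. So it also holds for
\[
\beta_I=\sum_R\varepsilon_R\,\theta_{-a_R}\psi_I(R)=B(P_i:i\in I)/\theta_{a_I}.
\]
Lemma~\ref{lem:residue} gives $\beta_\emptyset=0$ and $\beta_{\{i\}}=-\theta$. By
induction, $\beta_I=0$ for even $|I|$ and $\beta_I=-\theta$ for odd $|I|$. Thus
\begin{equation}\label{eq:B}
B(P_1,\dots,P_k)=-\delta_k\,\theta\theta_y,
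\end{equation}
where $\delta_k=0$ for even $k$ and $\delta_k=1$ for odd $k$.

Since $2A(R)=0$, we can write $2a_R=p_R+\Pi q_R$ with $p_R,q_R\in\ZZ^g$. By (K3),
$c(R,\cdot)$ has no zeros or poles. By (K1) and (K2),
$c(R,P)e^{-\pi i\langle q_R,a\rangle}$ changes at most by a sign when $a$ is
replaced by another lift. Its square is thus a nonzero constant on $\Gamma$.

Let $k\geq g$ and let the $P_i$ move in small discs. Then
$\prod_ic(R,P_i)=\gamma_Re^{\pi i\langle q_R,y\rangle}$ with constants
$\gamma_R\neq0$. As $A(\Gamma)$ generates $X$, the values of $y$ fill an open set.
Put $x=z+y$. By analytic continuation, \eqref{eq:B} becomes
\[
\sum_R\varepsilon_R\gamma_R
\bigl[e^{\pi i\langle q_R,x\rangle}\theta(x+a_R)\bigr]
\bigl[e^{-\pi i\langle q_R,z\rangle}\theta(z-a_R)\bigr]
=-\delta_k\,\theta(x)\theta(z)
\]
for all $x$ and $z$. The first bracket, divided by $\theta(x)$, transforms under
$\Lambda$ by the character
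$p+\Pi q\mapsto(-1)^{\langle q_R,p\rangle+\langle p_R,q\rangle}$. This character
determines $A(R)$ and is determined by it. Functions with different characters are
linearly independent, so the identity splits according to the values of $A(R)$.
For even $k$ it shows that no value is taken just once. For odd $k$ it shows that
the value $0$ is taken.
\end{proof}

\section{Identification of the Prym variety}\label{sec:Prym}
We recall the facts about Prym varieties that we need, complete the proof of
Theorem~\ref{th:main}, and draw its consequences.

\subsection{Prym data}
\begin{Def}\label{def:Prym}
\emph{Prym data} consist of a smooth connected compact curve $\Gamma$, an
involution $\sigma$ with $2n\geq2$ fixed points, and a partition of the fixed
points into pairs, one of which is labelled $(Q_0,Q_\infty)$.
\end{Def}

Let $h$ be the genus of $\Gamma/\sigma$. Gluing every pair into a node gives a
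curve $\Gamma^\sharp$. Gluing all pairs except $(Q_0,Q_\infty)$ gives a curve
$\Gamma'$, whose involution has two smooth fixed points. We use the following
results.
\begin{enumerate}
\item[(P1)] The abelian variety $(1-\sigma)J(\Gamma)$ has dimension $h+n-1$. The
restriction to it of the theta divisor $\Theta_J$ of $J(\Gamma)$ has Euler
characteristic $2^h$ \cite{Mumford}, \cite[Ch.~12]{BL}.
\item[(P2)] The group $\cP=(1-\sigma)\Pic^0(\Gamma^\sharp)$ is an abelian variety.
The natural map $\iota:\cP\to J(\Gamma)$ is an isogeny onto $(1-\sigma)J(\Gamma)$,
and $\iota^*\Theta_J\equiv2\Xi$ for a principal polarization $\Xi$
\cite[\S3]{Beauville}.
\end{enumerate}
We call $(\cP,\Xi)$ the Prym variety of the data.

The bundles $\cO_{\Gamma^\sharp}(P-\sigma P)$ lie in one coset of $\cP$, so they
define a morphism from $\Gamma$ to that coset. Its translate $A_\cP:\Gamma\to\cP$
with $A_\cP(Q_\infty)=0$ is the \emph{Abel--Prym map}. It satisfies
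$\iota A_\cP(P)=[P-\sigma P]$ and $A_\cP\sigma=-A_\cP$. When $P$ tends to a fixed
point, $\cO_{\Gamma^\sharp}(P-\sigma P)$ tends to the trivial bundle on $\Gamma$
glued with the sign $-1$ at the corresponding node and $+1$ at the others. Hence
$A_\cP$ takes equal values on each pair, and the image of $A_\cP(P)$ in
$\Pic^0(\Gamma')$ is $\cO_{\Gamma'}(P-\sigma P)$. For $n=1$ these are the Prym
variety and the Abel--Prym map used in \cite{Doliwa}.

\subsection{From the Moutard equation to the Prym variety}
\begin{proof}[Proof of {\rm(b)}$\Rightarrow${\rm(c)}]
Take $\Gamma,\sigma,A$ from Proposition~\ref{prop:curve}. By
Proposition~\ref{prop:pairs}, $\sigma$ has $2n\geq2$ fixed points. Since $A_*j=2$,
the map $A_*$ is surjective, $j$ has finite kernel, and
$j^*\Theta_J\equiv2\Theta$. By \eqref{eq:jA}, $jA_*=1-\sigma$. So $j$ is an isogeny
onto $(1-\sigma)J(\Gamma)$, and (P1) gives
\[
g=h+n-1,\qquad |\ker j|=2^g/2^h=2^{n-1}.
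\]

Let $\ell$ be the number of distinct values $A(R)$ at fixed points. By
Proposition~\ref{prop:pairs}, $\ell\leq n$ and one of the values is $0$. Any
$x\in\ker j$ equals $A_*\xi$ for a class $\xi$ with $\sigma\xi=\xi$. By Hilbert's
Theorem~90, $\xi$ contains a $\sigma$-invariant divisor. Since
$A(P)+A(\sigma P)=0$, the point $x$ lies in the group generated by the $2$-torsion
points $A(R)$. Therefore $2^{n-1}\leq2^{\ell-1}$. So $\ell=n$, and each value is
taken at exactly two fixed points. This defines Prym data, with $(Q_0,Q_\infty)$
the pair over $0$.

The map $A$ factors through $\Gamma^\sharp$. Hence $j$ lifts to a homomorphism
$j^\sharp:X\to\Pic^0(\Gamma^\sharp)$ with $\sigma j^\sharp=-j^\sharp$. Its image is
that of $2j^\sharp=(1-\sigma)j^\sharp$, so it lies in $\cP$. From
$\iota j^\sharp=j$ and (P2) we get $j^{\sharp*}\Xi\equiv\Theta$. The dimensions
agree, so $j^\sharp$ is an isomorphism of ppavs. The maps $j^\sharp A$ and $A_\cP$
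have the same composition with $\iota$, and both vanish at $Q_\infty$. They are
therefore equal. Finally, $V_i=A(Q_i)$ for $i=1,2$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{th:main}]
Take $\lambda=\lambda_{12}$. Then $c(Q_1,Q_2)=v(Q_1)=\lambda_{12}$. Apply
Lemma~\ref{lem:super} to a variable point $P\in\Gamma$ and the point
$(V_3,-\lambda_{13},-\lambda_{23})$ of $\cS$. This gives a nonzero meromorphic
section $c_3$ of $A^*L_{-V_3}$ and, by \eqref{eq:new-S}, a map
$(A,u,c_3):\Gamma\to\cS(V_1,V_3,\lambda_{13})$.

Since $A_*j(V_3)=2V_3\neq0$, the bundle $A^*L_{-V_3}$ is nontrivial, so $c_3$ has a
zero $Q_3$. By Lemma~\ref{lem:boundary}, $A(Q_3)=V_3$ and $u(Q_3)=-\lambda_{13}$.
The coefficient of $v$ in \eqref{eq:E} vanishes identically only for $a=-V_2$ in
$X$, so $v(Q_3)=-\lambda_{23}$. Thus $\lambda_{i3}=c(Q_i,Q_3)$ for $i=1,2$.
\end{proof}

\subsection{From the Prym variety to Miwa's equation}
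For $n=1$ the remaining implication is the result of \cite{Doliwa}. The following
argument covers all $n$.

\begin{proof}[Proof of {\rm(c)}$\Rightarrow${\rm(a)}]
Let $X=\cP$ and $A=A_\cP$. The dual $\iota^\vee$ satisfies $\iota^\vee\iota=2$ and
$\iota^\vee\sigma=-\iota^\vee$. Applying it to $\iota A_*=1-\sigma$ gives
$A_*=\iota^\vee$. So $j=\iota$, and \eqref{eq:jA} holds. By the see-saw principle
there is a $c$ with divisor $\Delta-\Delta_\sigma$ that satisfies (K1) in each
variable. It is unique up to a constant factor, so it is symmetric or
skew-symmetric. It is skew-symmetric because its zero on $\Delta$ is simple. The
product $c(\sigma P,P')c(P,P')$ is constant, and we scale it to $1$. Thus $c$ is a
kernel.

The homomorphism $x\mapsto A^*L_{-x}$ and the natural map $\cP\to\Pic^0(\Gamma')$
agree after projection to $J(\Gamma)$. Their difference maps an abelian variety to
an algebraic torus, so it is zero. Hence
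$A^*L_{-A(P)}\cong\cO_{\Gamma'}(P-\sigma P)$ on $\Gamma'$. For a pair $(R,R')$
glued in $\Gamma'$, with equal lifts, this means that $c(R,P)=c(R',P)$ for all
$P$. By \eqref{eq:eps} and skew-symmetry,
\[
2\varepsilon_R=c(R,R')=-c(R',R)=-2\varepsilon_{R'}.
\]
So the contributions of $R$ and $R'$ to $B$ cancel.

For $R=Q_0,Q_\infty$ take $a_R=0$. Then $c(R,\cdot)$ is a constant, equal to
$\pm1$ by (K2). Consequently $B(P_1,\dots,P_k)/(\theta\theta_y)$ is the same
constant for $k=3$ as for $k=1$, namely $-1$. With this value,
\eqref{eq:residue} for $k=3$ is exactly \eqref{eq:M}. Apply it to points
$Q_1,Q_2$ over $V_1,V_2$ and a general $Q_3$. The constants $c(Q_i,Q_l)$ are finite
and nonzero by (K3).
\end{proof}

\begin{Rem}
For $n=1$, (K1)--(K3) give $c(P,Q)=\pm\exp\int_{Q_\infty}^P\omega_{Q,\sigma Q}$.
Here $\omega_{Q,\sigma Q}$ is the normalized differential with residues $1$ at $Q$
and $-1$ at $\sigma Q$. So the solutions in (a) are then those of the
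algebro-geometric construction of B-quadrilateral lattices.
\end{Rem}

\subsection{Quadrisecants and the density hypothesis}
Let $K:X\to\PP^{2^g-1}$ be the Kummer map, which embeds $X/\pm1$. Put
$w_0=\frac12(V_1+V_2+V_3)$ and $w_i=w_0-V_i$. By Riemann's addition formula,
\eqref{eq:M} for $(V_1,V_2,V_3)$ is a linear relation among $K(w_0),\dots,K(w_3)$.
Conversely, any linear relation with nonzero coefficients can be rescaled to the
form \eqref{eq:M}. When the six points $\pm V_i$ are distinct, so are the four
points $K(w_i)$. In that case we speak of a \emph{Miwa quadrisecant} if these
points are coplanar and no three are collinear.

\begin{Cor}\label{cor:char}
{\rm(i)} An indecomposable ppav is the Prym variety of some Prym data if and only
if it has a Miwa quadrisecant with one of the $V_i$ dense.

{\rm(ii)} A simple ppav of dimension $g\geq2$ is such a Prym variety if and only
if it has a Miwa quadrisecant with one of the $V_i$ regular. It suffices that some
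$V_i$ have infinite order, or that some $\Theta\cap\Theta_{V_i}\cap\Theta_{-V_i}$
have codimension at least three.
\end{Cor}
\begin{proof}
An Abel--Prym curve generates $X$, and $X$ has only countably many proper closed
subgroups. So a very general point of the curve is dense. With
Theorem~\ref{th:main} and the symmetry of \eqref{eq:M}, this proves (i) and the
necessity in (ii).

Let $X$ be simple, so that every point of infinite order is dense, and let $V_1$
be regular. By \eqref{eq:four} and Proposition~\ref{prop:curve}, $\cS$ contains a
curve on which $A$ is not constant. A very general point $(a,u,v)$ of this curve
is finite, and $a$ has infinite order. Then $(a,V_1,V_2)$ satisfies condition (a)
with $a$ as the dense vector.
\end{proof}

Non-Prym varieties with a quadrisecant were found by Beauville and Debarre
\cite{BD}. The next example is essentially theirs. We check that it applies to
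Miwa quadrisecants.

\begin{Prop}\label{prop:example}
For $g\geq7$, Corollary~\ref{cor:char}{\rm(i)} is false without the density
hypothesis.
\end{Prop}
\begin{proof}
Let $X$ contain an elliptic curve $Y$ with $\Theta\cdot Y=2$. Then $K(Y)$ is an
irreducible curve of degree two, that is, a smooth plane conic. General $V_i$ in
the tangent line of $Y$ therefore give a Miwa quadrisecant.

Such $X$ are the quotients $(Y\times Y')/(\ZZ/2)^2$, with $Y'$ polarized of type
$(1,\dots,1,2)$. They depend on $1+g(g-1)/2$ moduli. The general one is
indecomposable, since its only nontrivial proper abelian subvarieties are $Y$ and
$Y'$, and neither is principally polarized by $\Theta$. Prym data depend on at
most $3g-1$ moduli, which is fewer for $g\geq7$.
\end{proof}

\section{Conclusion and remarks}
Under the hypotheses of Theorem~\ref{th:main}, the algebro-geometric construction
of B-quadrilateral lattices, extended to nodal curves, accounts for all solutions
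\eqref{eq:tau} of Miwa's equation. The curve depends only on
$(V_1,V_2,\lambda_{12})$. Hence for $N>3$, when the $2N$ points $\pm V_i$ are
distinct, all the $V_i$ lie on this one curve.

Some questions remain open. We do not classify the solutions for which no $V_i$ is
dense, and Proposition~\ref{prop:example} shows that they are not confined to Prym
varieties. For simple $X$, the only case left is that in which all three $V_i$ are
torsion points and each $\Sigma(V_i)$ has a component of codimension two. We also
do not know whether one quadrisecant that is not of Miwa type suffices for simple
$X$. This would be the corresponding statement for general unramified covers.

\appendix
\section{The identity around a zero of the theta function}
Put $\varphi=\theta_a$. On $\Theta$, the function \eqref{eq:E} and its shifts are
\begin{align*}
E&=-\lambda\theta_{12}\varphi-u\theta_2\varphi_1+v\theta_1\varphi_2,\\
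E_{\bo}&=-u\theta_{\bo2}\varphi+\lambda uv\theta_{\bo}\varphi_2-\lambda\theta_2\varphi_{\bo},\\
E_{\bt}&=v\theta_{1\bt}\varphi+\lambda uv\theta_{\bt}\varphi_1-\lambda\theta_1\varphi_{\bt},\\
E_{\bo\bt}&=\lambda uv\theta_{\bo\bt}\varphi-u\theta_{\bo}\varphi_{\bt}+v\theta_{\bt}\varphi_{\bo}.
\end{align*}
Multiply these lines by $\lambda uv\theta_{\bo}\theta_{\bt}$,
$-v\theta_1\theta_{\bt}$, $u\theta_{\bo}\theta_2$ and $-\lambda\theta_1\theta_2$
respectively, and add. Each of $\varphi_1,\varphi_2,\varphi_{\bo},\varphi_{\bt}$
occurs twice, with opposite coefficients. The coefficient of $\varphi$ is $uvC$.
This proves \eqref{eq:four}.

\end{document}
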